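\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\err}{err}
\newcommand{\gn}[2]{\|#1\|_{U^{#2}}}

\title{A short proof of algorithmic regularity for polynomials\\ and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharyya, Hatami and Tulsiani showed that a bounded collection of polynomials of degree $d<p$ on $\F_p^n$ can be refined, in randomized time $O(n^d)$, to one whose nontrivial linear combinations all have small Gowers norm. We give a short proof of their theorem. The key fact is that a random subspace of bounded dimension samples a low-degree polynomial accurately on \emph{all of its cosets at once}. It is proved by squaring and induction on the degree. It implies directly that a polynomial of bias $\delta$ is an exact function of $O_d((1+\log_p(1/\delta))^{d-1})$ of its derivatives, taken in randomly chosen directions. This holds in every characteristic, and uses neither regularization nor equidistribution on parallelepipeds.

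\medskip
We also recover their decoder for Reed--Muller codes with structured noise, their regularity lemma in low characteristic, and their algorithmic form of the Kaufman--Lovett worst-case to average-case reduction.
\end{abstract}

\section{Introduction}

A regularity lemma describes an arbitrary object by means of boundedly many pseudorandom ones. The model is Szemer\'edi's lemma for graphs \cite{Sze78}, which was turned into an efficient algorithm by Alon, Duke, Lefmann, R\"odl and Yuster \cite{ADLRY94}. For polynomials over a prime field $\F=\F_p$, regularity lemmas were proved by Green and Tao \cite{GT09} and by Kaufman and Lovett \cite{KL08}. The object to be regularized is now a \emph{factor}, meaning a list of polynomials. One looks for a pseudorandom \emph{refinement}, that is, a second list whose values determine those of the first.

The corresponding algorithm is due to Bhattacharyya, Hatami and Tulsiani \cite{BHT13}. They call a factor with $m$ members \emph{$\gamma$-uniform} when each nontrivial linear combination $Q$ of its members satisfies $\gn{e(Q)}{\deg Q}\le\gamma(m)$, where $e(c)=e^{2\pi i c/p}$. The purpose of this paper is to give a simple proof of their theorem.

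\begin{theorem}[Uniform refinement; {\cite[Lemma 4.1]{BHT13}}]\label{thm:main}
Let $1\le d<p$, let $\rho\in(0,1]$, and let $\gamma:\mathbb N\to(0,\infty)$ be decreasing. There is a randomized algorithm which, given a factor $\cF$ of degree $d$ on $\F^n$, runs in time $O(n^d)$ and outputs a factor of degree $d$ with $O(1)$ members. With probability at least $1-\rho$, the output is a $\gamma$-uniform refinement of $\cF$. The implied constants depend only on $p,d,\gamma,\rho$ and the number of members of $\cF$.
\end{theorem}

The difficulty lies in showing, constructively, that \emph{bias implies low rank}: a polynomial $P$ with $|\E e(P)|\ge\delta$ is a function of boundedly many polynomials of lower degree. The proofs in \cite{GT09,KL08,BHT13}, and the later one of Bhowmick and Lovett \cite{BL15}, share one plan. They approximate $P$ by a function of its derivatives, using a lemma of Bogdanov and Viola \cite{BV10}. They regularize these derivatives and prove that the resulting factor is equidistributed on parallelepipeds. Finally they use parallelepipeds to remove the errors, first on most atoms of the factor and then on the rest. The regularity lemma and the rank theorem have to be carried through one joint induction.

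A second line of work bounds the partition rank of a biased multilinear form. Janzer \cite{Jan20} and Mili\'cevi\'c \cite{Mil19} obtained bounds polynomial in $\log(1/\delta)$, Moshkovitz and Zhu \cite{MZ22} a quasi-linear bound, and Chen and Ye \cite{CY26} recently a linear one. These results give more structure than Theorem~\ref{thm:main} needs, and we do not reprove them. Their proofs are substantial, and the passage from forms to polynomials assumes $d<p$.

We show that the first step of the original plan is already enough. If the derivatives are taken along a random subspace of suitable bounded dimension, then with high probability the Bogdanov--Viola approximation \emph{makes no errors}. The proof takes about a page (Section~\ref{sec:bias}).

\paragraph{Decoding Reed--Muller codes with structured noise.}
Let $k<d<p$, and suppose that a received word of degree $d$ agrees with a polynomial of degree $k$ on a $1/p+\varepsilon$ fraction of the points. It was shown in \cite{BHT13} that one can efficiently find a polynomial of degree $k$ with agreement $1/p+\eta$, where $\eta>0$ does not depend on $n$. We include a short deduction of this from Theorem~\ref{thm:main} (Theorem~\ref{thm:rm}).

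\paragraph{Low characteristic and worst-case to average-case reductions.}
When $p\le d$, the arguments of \cite{KL08,BHT13} need a second, stronger notion of regularity with its own equidistribution theory. Our argument is the same for all $p$. The algorithms of \cite{BHT13} for computing a biased polynomial, or a weakly approximated one, from polynomials of lower degree thus need no regularity lemma (Theorems~\ref{thm:bias} and~\ref{thm:wc}). The number of polynomials that we use is polylogarithmic in $1/\delta$, whereas those arguments give Ackermann-type bounds. For cubics a polylogarithmic bound is due to Haramaty and Shpilka \cite{HS10}; we do not know of an earlier one for general $d\ge p$. For completeness we also derive the low-characteristic regularity lemma of \cite{BHT13} (Theorem~\ref{thm:strong}), although nothing else here depends on it.

\subsubsection*{Proof Overview}
Let $f=e(P)$ have mean $\mu$, and let $A_Hf(x)$ be the average of $f$ on the coset $x+H$. For a random subspace $H$, pairwise independence makes $A_Hf-\mu$ small at most points. We want it to be small at every point.

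Both $A_Hf$ and the constant $\mu$ are averages of translates of $f$. Therefore $|A_Hf-\mu|^2$ is a combination of phases of \emph{lower} degree, with total weight at most $4$. By induction, averaging it over a second random subspace brings it close to its small mean at every point. So the sum of the two subspaces does what we want. If $\mu$ is not small, the identity
\[
\E_{y\in H}e\big(P(x+y)-P(x)\big)=e(-P(x))\,A_Hf(x)\approx e(-P(x))\,\mu ,
\]
applied to this larger subspace, recovers $P(x)$ from derivatives of $P$ for every $x$. Theorem~\ref{thm:main} then follows from the usual refinement loop.

Several ingredients are borrowed. Reading off $P$ from an average of its derivatives is the idea of Bogdanov and Viola \cite{BV10}. Bhowmick and Lovett \cite[Lemma 3.1]{BL15} implemented it with a random subspace, pairwise independence and interpolation, and obtained an approximation to $P$. Our induction is a form of Weyl--van der Corput differencing. Its closest relatives are the analyses of pseudorandom generators by Lovett \cite{Lov09} and especially Viola \cite{Vio09}, who also spends one independent summand per degree. What we add is to carry a maximum over all translates through such an induction, which turns approximation into exact computation. The deductions in Sections~\ref{sec:notions}--\ref{sec:low} follow those of \cite{GT09,KL08,BHT13}, with some shortcuts.

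\subsection{Definitions}
Throughout, $V=\F^n$ and all averages are uniform. Polynomials are regarded as functions, and are represented with individual degrees below $p$. We write $\bias(P)=|\E_x e(P(x))|$. The \emph{derivative} $D_yP(x)=P(x+y)-P(x)$ of a polynomial of degree at most $d$ has degree at most $d-1$.

\begin{definition}[Factors and refinement]
A \emph{factor of degree $d$} is a list $\cF=(P_1,\dots,P_m)$ of polynomials of degree at most $d$. For $c\in\F^m$ we write $Q_c=\sum_i c_iP_i$. A function is \emph{measurable} in $\cF$ if it equals $\Gamma(P_1,\dots,P_m)$ for some function $\Gamma$. A factor $\cF'$ \emph{refines} $\cF$ if every $P_i$ is measurable in $\cF'$. Constant members of a factor are always discarded.
\end{definition}

\paragraph{Gowers norms.}
Put $y_J=\sum_{j\in J}y_j$. For $f:V\to\C$ and $s\ge1$, the quantity $\gn{f}{s}^{2^s}$ is the average over $x,y_1,\dots,y_s$ of the product of the values $f(x+y_J)$, $J\subseteq[s]$, conjugated when $|J|$ is odd. In particular
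\begin{equation}\label{eq:gowers}
\gn{e(Q)}{s}^{2^s}=\bias\big(D_{y_1}\cdots D_{y_s}Q(x)\big),
\end{equation}
where the bias is taken over all $s+1$ variables. We use the following standard facts \cite{Gow01}, \cite[\S11.1]{TV06}. Each $\gn{\cdot}{s}$ is a seminorm, and is unchanged on multiplying by $e(R)$ with $\deg R<s$. We have $|\E f|=\gn f1\le\gn f2\le\cdots$. Finally, if $|f_J|\le1$ for all $J$, then the Gowers--Cauchy--Schwarz inequality gives $|\E\prod_{J\subseteq[s]}f_J(x+y_J)|\le\gn{f_{[s]}}{s}$.

\paragraph{Interpolation.}
Let $S(K,r)$ be the set of $a\in\{0,\dots,p-1\}^K$ with $\sum_i a_i\le r$, viewed as a subset of $\F^K$. It has at most $\binom{K+r}{r}$ elements. A polynomial $R$ of degree at most $r$ on $\F^K$ is determined by its values on $S(K,r)$. Indeed, if $D_i$ is the derivative along the $i$th basis vector, then translation by $a$ is $\prod_i(1+D_i)^{a_i}$, and expanding gives Newton's formula
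\begin{equation}\label{eq:newton}
R(a)=\sum_{b\in S(K,r)}(D_1^{b_1}\cdots D_K^{b_K}R)(0)\prod_i\binom{a_i}{b_i}.
\end{equation}

\paragraph{Running times.}
As in \cite{BHT13}, $p$ and $d$ are constants, and a query or an operation on a monomial has unit cost. Polynomials are given by their coefficients; by \eqref{eq:newton} these can be found from query access in time $O(n^d)$. Evaluation, addition and differentiation take time $O(n^d)$. By \eqref{eq:gowers} and random sampling, so does estimating $\gn{e(Q)}{s}$ for $s\le d$ to any fixed accuracy and confidence. Implied constants may depend on all parameters except $n$.

\section{Computing a biased polynomial}\label{sec:bias}

In this section $p$ and $d$ are arbitrary. For $h=(h_1,\dots,h_K)\in V^K$ and $a\in\F^K$, write $a\cdot h=\sum_i a_ih_i$. For $f:V\to\C$, define
\[
A_hf(x)=\E_{a\in\F^K}f(x+a\cdot h),
\qquad
\err_K(f)=\E_{h\in V^K}\ \max_{x\in V}\big|A_hf(x)-\E f\big| .
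\]
Note that $\err_K$ is a seminorm.

\begin{lemma}[Sampling on every coset]\label{lem:sample}
Let $d\ge0$ and $t\ge1$ be integers, and let $K=(2^{d+1}-2)t$. Every polynomial $P$ of degree at most $d$ satisfies $\err_K(e(P))\le5p^{-t}$.
\end{lemma}

\begin{proof}
We induct on $d$. For $d=0$ the function $e(P)$ is constant and the error is zero. Let $d\ge1$, $f=e(P)$ and $\mu=\E f$. Split $h=(u,v)$ with $u\in V^{2t}$ and $v\in V^{K'}$, where $K'=(2^d-2)\cdot2t$, and put
\[
g_u=|A_uf-\mu|^2 .
\]
For uniform $x$ and $u$, the $p^{2t}$ points $x+a\cdot u$ are uniform and pairwise independent. Hence
\begin{equation}\label{eq:mean}
\E_u\E_x g_u(x)\le p^{-2t}.
\end{equation}

Now fix $u$. We have $A_uf(x)-\mu=\sum_{y\in V}w(y)f(x+y)$, where $w$ is the distribution of $a\cdot u$ minus the uniform distribution on $V$. Thus $\sum_y|w(y)|\le2$, and
\[
g_u(x)=\sum_{y,z\in V}w(y)w(z)\,e\big(P(x+y)-P(x+z)\big).
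\]
Each polynomial $P(x+y)-P(x+z)$ has degree at most $d-1$ in $x$. The triangle inequality and the induction hypothesis, with $2t$ in place of $t$, give
\begin{equation}\label{eq:err}
\err_{K'}(g_u)\le4\cdot5p^{-2t}.
\end{equation}

Since $A_hf-\mu=A_v(A_uf-\mu)$, Cauchy--Schwarz gives $|A_hf-\mu|^2\le A_vg_u$ at every point. By \eqref{eq:mean} and \eqref{eq:err},
\[
\err_K(f)^2\le\E_{u,v}\max_x A_vg_u(x)\le\E_u\Big[\E_x g_u(x)+\err_{K'}(g_u)\Big]\le21p^{-2t}\le(5p^{-t})^2.\qedhere
\]
\end{proof}

The next theorem contains \cite[Theorem 6.9]{BHT13}, and with it the theorem of Green--Tao and Kaufman--Lovett that bias implies low rank.

\begin{theorem}[Computing a biased polynomial]\label{thm:bias}
Let $d\ge1$ and $\delta,\beta\in(0,1]$. Put $t=1+\lceil\log_p(3/(\beta\delta))\rceil$ and $K=(2^{d+1}-2)t$. Suppose that $\deg P\le d$ and $\bias(P)\ge\delta$. Then, with probability at least $1-\beta$ over $h\in V^K$, the polynomial $P$ is measurable in
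\[
\big(D_{a\cdot h}P:\ a\in S(K,d-1)\big).
\]
This factor has degree $d-1$, has at most $\binom{K+d-1}{d-1}$ members, and can be computed in time $O(n^d)$.
\end{theorem}

\begin{proof}
The last sentence is clear. Let $f=e(P)$ and $\mu=\E f$. By Lemma~\ref{lem:sample} and Markov's inequality, we have
\begin{equation}\label{eq:all}
|A_hf(x)-\mu|<2\delta/p\qquad\text{for all }x\in V,
\end{equation}
except with probability at most $5p^{1-t}/(2\delta)\le\beta$. Fix $h$ satisfying \eqref{eq:all}. Suppose that the listed derivatives take the same values at $x$ as at $x'$. We must show that $c=P(x)-P(x')$ is zero.

The polynomial
\[
R(a)=D_{a\cdot h}P(x)-D_{a\cdot h}P(x')=(D_{x-x'}P)(x'+a\cdot h)-c
\]
has degree at most $d-1$ in $a$ and vanishes on $S(K,d-1)$. By \eqref{eq:newton} it vanishes identically. That is, $P(x+a\cdot h)=P(x'+a\cdot h)+c$ for all $a$, and so $A_hf(x)=e(c)A_hf(x')$. Now \eqref{eq:all} gives
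\[
\delta\,|1-e(c)|\le|\mu-e(c)\mu|\le|\mu-A_hf(x)|+|A_hf(x')-\mu|<4\delta/p .
\]
Every $c\ne0$ has $|1-e(c)|\ge2\sin(\pi/p)\ge4/p$. Hence $c=0$.
\end{proof}

\section{Notions of Regularity}\label{sec:notions}

We recall two notions from \cite{BHT13}. The second is used only in Section~\ref{sec:strong}.

\begin{definition}[Uniform factors]
A factor $(P_1,\dots,P_m)$ is \emph{$\gamma$-uniform} if, for every nonzero $c\in\F^m$, the polynomial $Q_c$ is nonconstant and $\gn{e(Q_c)}{\deg Q_c}\le\gamma(m)$.
\end{definition}

\begin{definition}[Strongly unbiased factors]\label{def:strong}
Given a factor $(P_1,\dots,P_m)$, integers $\Delta_1,\dots,\Delta_m$ and variables $x,y_1,\dots,y_r\in V$, call the value $P_i(x+y_I)$ \emph{free} if $|I|\le\Delta_i$. The factor is \emph{strongly $\gamma$-unbiased} with degree bounds $\Delta_i$ if the following hold for every $r\ge0$.
\begin{enumerate}
\item[(i)] $1\le\Delta_i\le\deg P_i$ for all $i$.
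\item[(ii)] Every value $P_i(x+y_I)$, $I\subseteq[r]$, is a function of the free values.
\item[(iii)] Every nontrivial linear combination of the free values has bias at most $\gamma(m)$.
\end{enumerate}
\end{definition}

Both refinement algorithms halt for the following standard reason.

\begin{lemma}[Termination]\label{lem:stop}
Consider a list whose members carry labels from a finite totally ordered set $L$. Suppose that in round $j=1,2,\dots$ one member is replaced by at most $C(j,m)$ members with smaller labels, where $m$ is the current length. Then the number of rounds and the lengths of all the lists are bounded in terms of $L$, the function $C$ and the initial length.
\end{lemma}

\begin{proof}
Record how many members carry each label, starting with the largest label. This vector decreases lexicographically in each round, so no run is infinite. The possible histories of the vector form a finitely branching tree, which is therefore finite by K\H{o}nig's lemma.
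\end{proof}

\section{Uniform Refinement}\label{sec:uniform}

To prove Theorem~\ref{thm:main} we first pass from bias to Gowers norms. This is the only step that uses the assumption on the characteristic.

\begin{lemma}\label{lem:gowers}
Let $1\le\ell<p$ and $\delta,\beta\in(0,1]$. Given $Q$ of degree at most $\ell$, a randomized algorithm outputs $O(1)$ polynomials of degree at most $\ell-1$ in time $O(n^\ell)$. If $\gn{e(Q)}{\ell}\ge\delta$, then $Q$ is measurable in them with probability at least $1-\beta$.
\end{lemma}

\begin{proof}
The function $B(y_1,\dots,y_\ell)=D_{y_1}\cdots D_{y_\ell}Q(x)$ does not depend on $x$ and is a multilinear form. It satisfies $B(x,\dots,x)=\ell!\,Q^{\mathrm{top}}(x)$, where $Q^{\mathrm{top}}$ is the homogeneous part of $Q$ of degree $\ell$. If $\gn{e(Q)}{\ell}\ge\delta$, then $\bias(B)\ge\delta^{2^\ell}$ by \eqref{eq:gowers}. Theorem~\ref{thm:bias}, applied on $V^\ell$, then produces $O(1)$ polynomials $B_j$ of degree at most $\ell-1$ in which $B$ is measurable with probability at least $1-\beta$. Output the polynomials $B_j(x,\dots,x)$ together with $Q-Q^{\mathrm{top}}$. Since $\ell!\ne0$ in $\F$, they determine $Q(x)$.
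\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\gamma\le1/2$. Start from $\cF$. In round $j$, with current factor $(P_1,\dots,P_m)$, carry out the following two steps, each with failure probability at most $\rho2^{-j-1}$.
\begin{enumerate}
\item For every nonzero $c\in\F^m$, put $\ell(c)=\max\{\deg P_i:c_i\ne0\}$ and estimate $\gn{e(Q_c)}{\ell(c)}$ to within $\gamma(m)/4$. If no estimate exceeds $3\gamma(m)/4$, stop and output the factor.
\item Otherwise choose $c$ whose estimate exceeds $3\gamma(m)/4$, and choose $i$ with $c_i\ne0$ and $\deg P_i=\ell(c)$. Apply Lemma~\ref{lem:gowers} to $Q_c$, with $\ell=\ell(c)$ and $\delta=\gamma(m)/2$. Replace $P_i$ by the polynomials that it returns.
\end{enumerate}
Lemma~\ref{lem:stop}, with degrees as labels, bounds the number of rounds and the size of the factor on every run, independently of $n$. The running time is therefore $O(n^d)$.

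With probability at least $1-\rho$, no step fails. Then each round produces a refinement, because $P_i$ is a linear combination of $Q_c$ and the members that were kept. At the end, $\gn{e(Q_c)}{\ell(c)}\le\gamma(m)<1$ for every $c\ne0$. This forces $\deg Q_c=\ell(c)$, since a smaller degree would make the norm equal to $1$. So the output is $\gamma$-uniform.
\end{proof}

\section{An Application in High Characteristic}\label{sec:high}

\begin{theorem}[Reed--Muller decoding; {\cite[Theorem 5.3]{BHT13}}]\label{thm:rm}
Let $1\le k<d<p$ and $\varepsilon,\beta\in(0,1]$. There are a constant $\eta=\eta(p,d,\varepsilon)>0$ and a randomized algorithm running in time $O(n^d)$ with the following property. Suppose that the input $P$ has degree at most $d$, and that $\Pr[P=Q]\ge1/p+\varepsilon$ for some $Q$ of degree at most $k$. Then, with probability at least $1-\beta$, the algorithm outputs $Q'$ of degree at most $k$ with $\Pr[P=Q']\ge1/p+\eta$.
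\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to the factor $(P)$, with $\gamma(m)=\varepsilon p^{-2m}/4$ and $\rho=1/2$. The output $(P_1,\dots,P_m)$ has $m\le M$ for some $M=M(p,d,\varepsilon)$. Put $\theta=\varepsilon p^{-M}/2$. Call the polynomials $Q_c+a$ of degree at most $k$, where $c\in\F^m$ and $a\in\F$, the \emph{candidates}. We claim that if the refinement succeeds, then some candidate agrees with $P$ on at least a $1/p+\theta/(2p)$ fraction of $V$.

Since $\Pr[P=Q]=\frac1p\sum_{\lambda\in\F}\E e(\lambda(P-Q))$, some $\lambda\ne0$ has $\bias(\lambda P-\lambda Q)\ge\varepsilon$. Hence $\gn{e(\lambda P)}{k+1}\ge\varepsilon$. As $P$ is measurable in the factor, Fourier expansion on $\F^m$ gives
\[
e(\lambda P)=\sum_{c\in\F^m}b_c\,e(Q_c),\qquad|b_c|\le1 .
\]
If $\deg Q_c>k$, then $\gn{e(Q_c)}{k+1}\le\gamma(m)$ by uniformity and monotonicity. The triangle inequality now gives $\sum_{\deg Q_c\le k}|b_c|\ge\varepsilon-p^m\gamma(m)\ge3\varepsilon/4$. So some $c$ with $\deg Q_c\le k$ has $|b_c|\ge3\varepsilon p^{-m}/4$. Uniformity also gives $\bias(Q_{c'}-Q_c)\le\gamma(m)$ for $c'\ne c$, whence
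\[
\bias(\lambda P-Q_c)\ge|b_c|-p^m\gamma(m)\ge\theta .
\]
The numbers $\pi_a=\Pr[\lambda P-Q_c=a]-1/p$ sum to zero, and $\sum_a|\pi_a|\ge|\sum_a\pi_ae(a)|\ge\theta$. Thus $\pi_a\ge\theta/(2p)$ for some $a$, and the candidate $\lambda^{-1}(Q_c+a)$ proves the claim.

The algorithm runs the refinement $\lceil\log_2(2/\beta)\rceil$ times independently and collects all the candidates. It estimates their agreements with $P$ to within $\theta/(8p)$, with total failure probability at most $\beta/2$, and returns the best one. This gives the theorem with $\eta=\theta/(4p)$.
\end{proof}

\section{Low Characteristic}\label{sec:low}

From now on there is no relation between $p$ and $d$.

\subsection{Worst-case to average-case reduction}

\begin{theorem}[{\cite[Theorem 6.12]{BHT13}}]\label{thm:wc}
Let $\delta,\beta\in(0,1]$. Suppose we are given $P$ of degree at most $d$ and a factor $\cF=(P_1,\dots,P_m)$ of degree $d-1$, such that $\bias(P-\Lambda(\cF))\ge\delta$ for some $\Lambda:\F^m\to\F$. In randomized time $O(n^d)$ one can compute a factor $\cF'$ of degree $d-1$ with $O(1)$ members, and the table of a function $\Gamma$, such that $P=\Gamma(\cF')$ with probability at least $1-\beta$.
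\end{theorem}

\begin{proof}
Expanding $e(\Lambda)$ in characters of $\F^m$ shows that $\bias(P-Q_c)\ge\delta p^{-m}$ for some $c$. Choose $K$ and $h$ as in Theorem~\ref{thm:bias}, with parameters $\delta p^{-m}$ and $\beta/2$. Let $\cF'$ consist of the polynomials $P_i$, $D_{a\cdot h}P_i$ and $D_{a\cdot h}P$, for $i\le m$ and $a\in S(K,d-1)$. These determine $Q_c$ and the corresponding derivatives of $P-Q_c$. So, with probability at least $1-\beta/2$, they determine $P$. The algorithm does not need to know $c$.

To tabulate $\Gamma$ we use Warning's second theorem \cite{War35}: if polynomials on $\F^n$ whose degrees sum to $D$ have a common zero, then they have at least $p^{n-D}$ common zeros. If $\cF'$ has $m'$ members, each nonempty fibre of the map $\cF':V\to\F^{m'}$ thus has density at least $p^{-dm'}$. A sample of $\lceil p^{dm'}\ln(2p^{m'}/\beta)\rceil$ random points meets all of these fibres with probability at least $1-\beta/2$. Set $\Gamma(\cF'(x))=P(x)$ for the sampled points $x$, and $\Gamma=0$ elsewhere.
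\end{proof}

The same sampling tabulates the function $\Gamma$ implicit in each of the other measurability statements of this paper.

\subsection{Strongly unbiased refinement}\label{sec:strong}

\begin{theorem}[{\cite[Lemma 6.2 and Remark 6.4]{BHT13}}]\label{thm:strong}
Theorem~\ref{thm:main} holds for all $p$ and $d$ if ``$\gamma$-uniform'' is replaced by ``strongly $\gamma$-unbiased''. The algorithm also outputs the degree bounds.
\end{theorem}

\begin{proof}
Assume again that $\gamma\le1/2$. Each member $P_i$ will carry a label $(\ell_i,\Delta_i)$ with $\deg P_i\le\ell_i\le d$ and $1\le\Delta_i\le\ell_i$. We call $\ell_i$ its \emph{level}, and maintain the following property.
\begin{itemize}
\item[$(*)$] For each $i$, the derivative $D_{y_1}\cdots D_{y_{\Delta_i+1}}P_i(x)$ is a function of the values $P_j(x+y_J)$ with $\ell_j<\ell_i$ and $J\subseteq[\Delta_i+1]$.
\end{itemize}
Initial and newly added members get $\ell_i=\Delta_i=\deg P_i$. For them the derivative in $(*)$ vanishes.

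\emph{The algorithm.} Run the loop of Section~\ref{sec:uniform}, but test the norms $\gn{e(Q_c)}{s(c)}$, where $s(c)=\min\{\Delta_i:c_i\ne0\}$. Suppose that the test selects $Q=Q_c$. Put $s=s(c)$, and let $P_i$ have the largest level $\ell$ among the members with $c_i\ne0$. By \eqref{eq:gowers} and Theorem~\ref{thm:bias}, we can find $O(1)$ directions $(w,z_1,\dots,z_s)\in V^{s+1}$ such that $B=D_{y_1}\cdots D_{y_s}Q(x)$ is a function of its derivatives in these directions. Such a derivative equals
\[
\sum_{J\subseteq[s]}(-1)^{s-|J|}\,(D_{w+z_J}Q)(x+y_J).
\]
Add all the polynomials $D_{w+z_J}Q$, which have degree below $\ell$, and replace $P_i$ by $Q$ with label $(\ell,s-1)$. Then $(*)$ holds for $Q$. Since $P_i$ is a linear combination of $Q$ and other members of level at most $\ell$, the new factor is a refinement and $(*)$ persists for the remaining members. If $s=1$, then putting $x=0$ in $(*)$ shows that $Q$ is measurable in the members of lower level. In that case we delete $Q$, which preserves both conclusions.

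As $s-1<\Delta_i$, all the new labels are lexicographically smaller than that of $P_i$. So Lemma~\ref{lem:stop} applies, and the running time and failure probability are bounded as before. If no step fails, the final factor satisfies
\begin{equation}\label{eq:final}
\gn{e(Q_c)}{s(c)}\le\gamma(m)<1\qquad\text{for all }c\ne0 .
\end{equation}

\emph{The conditions of Definition~\ref{def:strong}.} Taking $Q_c=P_i$ in \eqref{eq:final} gives $\deg P_i\ge\Delta_i$, which is (i).

For (ii), let $|I|>\Delta_i$ and choose $I'\subseteq I$ of size $\Delta_i+1$. Apply $(*)$ at the base point $x+y_{I\setminus I'}$, with the directions indexed by $I'$. This expresses $P_i(x+y_I)$ through the values $P_i(x+y_J)$ with $J\subsetneq I$, and the values of members of lower level at the points $x+y_J$ with $J\subseteq I$. Now induct on the level and then on $|I|$.

For (iii), write the combination as $\sum_I Q_{c^I}(x+y_I)$, where $s(c^I)\ge|I|$ whenever $c^I\ne0$. Choose $I$ maximal under inclusion with $c^I\ne0$. If $I=\emptyset$, the bias is $\gn{e(Q_{c^I})}{1}$. Otherwise fix the variables $y_j$ with $j\notin I$. Every other nonzero term is then a function of $x+y_J$ for some $J\subsetneq I$. By Gowers--Cauchy--Schwarz, the average over the remaining variables has modulus at most $\gn{e(Q_{c^I})}{|I|}$. In both cases, monotonicity and \eqref{eq:final} bound the bias by $\gamma(m)$.
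\end{proof}

\end{document}
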